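# On shortest reconfiguration sequences with few tokens in sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We are given a graph $G$, independent sets $S$ and $T$ of size $k$, and an integer $\ell$. Think of $S$ as a placement of $k$ tokens. Token Sliding Optimization (TSO) asks whether the tokens can be brought to $T$ by at most $\ell$ moves along edges while staying independent. In Token Jumping Optimization (TJO), a move may take a token anywhere. Agrawal, Hait, and Mouawad left open the complexity of both problems for parameter $k$ on degenerate, nowhere dense, and biclique-free graphs, and for parameter $k+\ell$ on biclique-free graphs. We answer all of these questions.

TSO parameterized by $k$ is W[1]-hard on a class of bipartite 3-degenerate graphs of bounded expansion. This holds even when $\ell$ equals the obvious lower bound, the cost $\mu$ of a cheapest matching between $S$ and $T$. In contrast, on graphs excluding a topological minor, TSO is fixed-parameter tractable for parameter $k+(\ell-\mu)$, and for $k$ alone if large induced fans are also excluded. The latter covers graphs of bounded degree and triangle-free planar graphs. Finally, on biclique-free graphs, TSO is fixed-parameter tractable for parameter $k+\ell$, and TJO for $k$ alone.

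## 1 Introduction

An independent set of size $k$ in a graph $G$ can be pictured as $k$ tokens on pairwise non-adjacent vertices. A *slide* moves one token along an edge, and a *jump* moves one token to an arbitrary vertex. In both cases the tokens must remain independent. These rules are due to Hearn and Demaine [15] and to Kamiński et al. [18].

Given independent sets $S,T$ of size $k$ and an integer $\ell$, Token Sliding Optimization (TSO) asks whether at most $\ell$ slides transform $S$ into $T$. Token Jumping Optimization (TJO) asks the same for jumps. Dropping the bound $\ell$ gives the reachability problems, which are PSPACE-complete even at bounded bandwidth [25]. Polynomial-time algorithms for TSO are known only on very restricted classes, such as spiders [16] and caterpillars [26].

Both optimization problems can be solved in time $n^{O(k)}$, and both are XNL-complete for parameter $k$ on general graphs [6]. On sparse graphs, reachability is often fixed-parameter tractable (FPT) in $k$. This holds for jumping on all biclique-free classes [8]. For sliding, it holds on planar graphs, graphs of bounded degree [4], and graphs of girth at least five [3]. The survey [9] gives further background.

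Much less is known about short sequences. TJO is FPT in $k$ on $K_{3,t}$-free graphs [17], but the sliding algorithms of [4] contract long paths and so do not preserve lengths. Agrawal, Hait, and Mouawad [1] proved that on degenerate graphs both problems are FPT in $k+\ell$ and W[1]-hard in $\ell$. Their summary table has eight open entries concerning TSO and TJO. We settle all eight and give algorithms that delimit the resulting hardness.

Let $\mu_G(S,T)$ be the minimum of $\sum_{s\in S}\operatorname{dist}_G(s,\psi(s))$ over all bijections $\psi:S\to T$. This is the number of slides needed if independence is ignored [10]. We call $e=\ell-\mu_G(S,T)$ the *excess* of an instance. An instance is *well separated* if the vertices of $S\cup T$ are pairwise at distance at least three. A graph is *$\phi$-fan-free* if no vertex is adjacent to all vertices of an induced path on $\phi$ vertices. We prove the following.

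- TSO is W[1]-hard for parameter $k$ on a class of bipartite 3-degenerate graphs of bounded expansion, even for well-separated instances of excess zero (Theorem 6.4).
- On graphs with no subdivision of $K_r$, TSO is FPT for parameter $k+e+r$ (Theorem 4.6). For well-separated instances, it is FPT for $k+r$ (Corollary 4.7).
- On $\phi$-fan-free graphs with no subdivision of $K_r$, TSO is FPT for parameter $k+r+\phi$ (Theorem 5.5).
- On $K_{d,d}$-free graphs, TSO is FPT for parameter $k+\ell+d$ (Theorem 3.2), and TJO is FPT for $k+d$ (Theorem 7.1).

Graphs of maximum degree $\Delta$ are $(\Delta+1)$-fan-free, and triangle-free graphs are 2-fan-free. So the third item gives FPT algorithms in $k$ on graphs of bounded degree and on triangle-free graphs that are planar, minor-free, or of bounded treewidth. The hard instances meet the side conditions of both the second and the third item. Hence neither item extends from excluded topological minors to bounded expansion, unless FPT = W[1].

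Hardness on sparse graphs was recently shown for sliding *dominating* sets [7]. We know of no earlier such result for independent sets with parameter $k$. We do not settle parameter $k$ alone on planar or topological-minor-free graphs that contain long fans.

**Table 1.** Complexity of the optimization problems. Bold entries are proved here.

| | Bounded degree | Topological-minor-free | Degenerate | Nowhere dense | Biclique-free |
|---|---|---|---|---|---|
| TSO, $k$ | **FPT** | **FPT** if fan-free | **W[1]-hard** | **W[1]-hard** | **W[1]-hard** |
| TSO, $k+e$ | **FPT** | **FPT** | **W[1]-hard** | **W[1]-hard** | **W[1]-hard** |
| TSO, $k+\ell$ | FPT | FPT | FPT | FPT | **FPT** |
| TJO, $k$ | FPT | **FPT** | **FPT** | **FPT** | **FPT** |
| TJO, $k+\ell$ | FPT | FPT | FPT | FPT | **FPT** |

Both sides of the boundary come from *overtaking*. When the excess is small, all tokens climb a common potential, and the difficulty lies in deciding where one token passes another. The reduction encodes inequalities by these passing places, in the spirit of Grid Tiling with $\le$ [23]. It needs many vertices that are each adjacent to many disjoint paths. Excluding a topological minor forbids this pattern, and the passing places can then be postponed in a controlled way.

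Several of our tools have precedents.

- The covering families used in [1] are too large on $C_4$-free graphs [20]. Lemma 3.1 instead uses branching related to progressive exploration [13] and to the algorithm of Liu and Meng [21] for Independent Set Discovery.
- Lemma 4.1 is analogous to the bounds on turns in coordinated motion planning [12].
- Lemma 4.2 adapts the branching on closest cuts that underlies important separators [11] and fault-tolerant reachability [5].
- Our garages, and the copying argument in Lemma 5.1, are quantitative relatives of the black holes and the multi-component reduction of [4].

Section 2 collects definitions and tools. Sections 3, 4, and 5 give the algorithms for parameters $k+\ell+d$, $k+e+r$, and $k+r+\phi$. Section 6 proves hardness, and Section 7 treats TJO with parameter $k$.

## 2 Preliminaries

**Graphs and graph classes.** Graphs are finite, simple, and undirected, and $n=|V(G)|$. Two vertices *touch* if they are equal or adjacent. Two sets touch if they contain touching vertices. A quantity is *bounded* if it is at most a computable function of the parameter under consideration. We do not optimize these functions.

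A graph is *$K_{d,d}$-free* if it has no $K_{d,d}$ subgraph. A graph with no subdivision of $K_r$ is $K_{r^2,r^2}$-free. In a $K_{d,d}$-free graph, at most $(d-1)\binom{|P|}{d}$ vertices have $d$ or more neighbors in a given set $P$. Moreover, any $N$ vertices span $O_d(N^{2-1/d})$ edges, by the Kővári–Sós–Turán theorem [19].

A *$\varrho$-shallow minor* is a minor whose branch sets have radius at most $\varrho$. A class has *bounded expansion* if, for each $\varrho$, the $\varrho$-shallow minors of its members have bounded average degree. Such classes are degenerate, nowhere dense, and biclique-free.

**Theorem 2.1 ([14, 2]).** *There is a computable function $F$ such that every $K_{d,d}$-free graph containing a path on $F(d,p)$ vertices contains an induced path on $p$ vertices.*

**Lemma 2.2.** *For all $p,d,N$ there is a computable $M$ such that every sequence of $M$ $p$-tuples of vertices in a $K_{d,d}$-free graph has a subsequence $x^1,\dots,x^N$ with the following properties.*

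1. *Whether $x^i_a$ and $x^i_b$ are equal, adjacent, or neither does not depend on $i$.*
2. *Each coordinate is constant or takes pairwise distinct values.*
3. *If $a,b$ are non-constant coordinates and $i\ne j$, then $x^i_a$ and $x^j_b$ do not touch.*

*Proof.* Color each pair of tuples by the equalities and adjacencies among their $2p$ entries. Take a monochromatic subsequence of length at least $\max(N,2d,3)$. Properties 1 and 2 follow.

Let $a,b$ be non-constant. If $x^i_a=x^j_b$ for $i<j$, then $x^1_a=x^3_b=x^2_a$, a contradiction. If they are adjacent, the first $d$ values of $a$ and the next $d$ values of $b$ form a $K_{d,d}$. ∎

**Configurations.** A *configuration* is an independent set occupied by tokens. The *distance* between two configurations is the least number of slides transforming one into the other. Slides are reversible. When convenient we label the tokens $1,\dots,k$, writing $s_a$ for the initial vertex of token $a$.

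The next statement is linear programming duality for the minimum-cost flow from $S$ to $T$ with unit edge costs. The range of $\pi$ is obtained by shifting it on each component.

**Proposition 2.3.** *If $\mu_G(S,T)<\infty$, one can compute in polynomial time a potential $\pi:V(G)\to\{0,\dots,n\}$ such that $|\pi(u)-\pi(v)|\le1$ for every edge $uv$ and $\sum_{v\in T}\pi(v)-\sum_{v\in S}\pi(v)=\mu_G(S,T)$.*

## 3 FPT algorithm for parameter $k+\ell+d$

In this section $G$ is $K_{d,d}$-free. A *constraint* on $p$-tuples of vertices is a pair $(i,z)$ with $i\in[p]$ and $z\in V(G)$. A tuple satisfies it if its $i$-th entry does not touch $z$.

**Lemma 3.1.** *Let $\mathcal W$ be a family of $p$-tuples and let $h\ge1$. Suppose that, given sets $F_1,\dots,F_p$, we can find in polynomial time a tuple of $\mathcal W$ whose $i$-th entry avoids $F_i$ for all $i$, if one exists. Then, in FPT time for parameter $p+h+d$, we can compute a bounded subfamily $\mathcal W'$ such that every set of at most $h$ constraints satisfied by a tuple of $\mathcal W$ is satisfied by a tuple of $\mathcal W'$.*

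*Proof.* We use a search tree. Each node fixes the values of some coordinates and records at most $h$ constraints. At a node, we greedily select tuples that have the fixed values, satisfy the recorded constraints, and are pairwise different in every unfixed coordinate. We stop after $h(d+1)$ tuples or when none can be added. All selected tuples go into $\mathcal W'$.

A child either fixes a further coordinate to its value in a selected tuple, or records a further constraint $(i,z)$ such that $z$ is adjacent to $d$ distinct $i$-th entries of selected tuples. The number of children is bounded, and the depth is at most $p+h$.

Let $x\in\mathcal W$ satisfy a set $Z$ of at most $h$ constraints. Take a deepest node whose fixed values agree with $x$ and whose recorded constraints lie in $Z$. If the selection stopped early, then $x$ agrees with a selected tuple in an unfixed coordinate, which gives a deeper such node. So $h(d+1)$ tuples were selected.

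If none of them satisfies $Z$, then some $(i,z)\in Z$ is violated by $d+1$ of them. This constraint is not recorded, and $i$ is not fixed. Hence $z$ is adjacent to $d$ distinct $i$-th entries, which again gives a deeper node. ∎

**Theorem 3.2.** *On $K_{d,d}$-free graphs, TSO and TJO are FPT for parameter $k+\ell+d$. So is deciding whether a given vertex $v$ can be occupied after at most $\ell$ slides from $S$.*

*Proof.* Guess the number $\ell'\le\ell$ of steps and the token moving in each step. Also guess the final vertex of every token or, for the last problem, the token that ends on $v$.

Let $\mathcal W_a$ consist of the tuples of positions of token $a$ at times $0,\dots,\ell'$ that agree with the guess and the move rule, ignoring other tokens. Dynamic programming over time provides the procedure required by Lemma 3.1.

One tuple per token forms a reconfiguration sequence exactly when no two tokens ever touch. Once the other tuples are fixed, this imposes at most $h=k(\ell+1)$ constraints on token $a$. Thus the tuples of a solution can be replaced, one token at a time, by members of the families $\mathcal W'_a$. We try all combinations of these members. ∎

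## 4 FPT algorithm for parameter $k+e+r$

Assume that $\mu=\mu_G(S,T)$ is finite and that $e=\ell-\mu\ge0$, since otherwise the answer is no. Fix $\pi$ as in Proposition 2.3. The *loss* of a slide from $u$ to $v$ is $1+\pi(u)-\pi(v)\ge0$, and the slide is *tight* if its loss is zero. A sequence from $S$ to $T$ has length at most $\ell$ exactly when its total loss is at most $e$.

We first show that the moving token needs to change only boundedly often. We then solve a routing problem in layered digraphs and reduce TSO to it.

**Few runs.** A *run* is a maximal stretch of consecutive slides of one token.

**Lemma 4.1.** *Every sequence of total loss at most $e$ can be reordered into a valid sequence with at most $m=(e+1)k(2k+1)k!+e$ runs.*

*Proof.* At most $e$ slides are not tight. It therefore suffices to reorder a sequence of tight slides into $k(2k+1)k!$ runs.

The *height* of a tight slide is the potential of the vertex it leaves. Let $\Lambda(i)$ list the tokens that make a slide of height $i$, in the order in which they do so. Cut the range of heights just below the initial and the final potential of each token. This gives at most $2k+1$ parts, and within a part all lists contain the same tokens. Split each part into at most $k!$ intervals $[i,j]$ with $\Lambda(i)=\Lambda(j)$, by repeatedly taking the lowest remaining height $i$ and the highest $j$ with the same list.

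A *bundle* consists of the slides of one token whose heights lie in one interval. We make all bundles consecutive, treating the intervals from lowest to highest.

Let $[i,j]$ be the next interval, with $i<j$. The current sequence induces a *lower order* on the slides of height at most $i$, and an *upper order* on those of height at least $j$. Each bundle of $[i,j]$ has its first slide in the lower order and its last slide in the upper order. The bundles appear in the same order in both.

Merge the two orders, performing each bundle without interruption. In each gap before, between, or after the bundles, perform first the lower slides belonging to that gap and then the upper ones. Earlier bundles stay consecutive, and later lists do not change.

In the new sequence, at most one token at a time has its potential in $[i+1,j]$. Suppose that two tokens touch. Their potentials differ by at most one, so there are two cases.

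- One potential is at most $i$ and the other is at most $i+1$. Both tokens had the same positions in the old sequence just after the most recent lower slide, or at the start if there is none.
- One potential is at least $j+1$ and the other is at least $j$. Both tokens had the same positions in the old sequence just before the next upper slide, or at the end if there is none.

Either case contradicts the validity of the old sequence. ∎

**Layered instances.** A *layered instance* consists of the following data.

- Disjoint digraphs $D_1,\dots,D_k$ with layers $0,\dots,L$. Every arc goes from a layer to the next. Each $D_a$ has one *source* in layer $0$ and one *sink* in layer $L$, and every node lies on a source–sink path.
- A symmetric *conflict* relation between nodes of different digraphs.
- An ordered list of *blocks*. Each block has a length, a set of permitted first layers, and a set of *demands* $(a,x,b,y)$, where $a\ne b$ and $x,y$ are offsets within the block.

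A *solution* places the blocks, in order, on disjoint intervals of $[1,L-1]$ that begin at permitted layers. It also chooses a source–sink path $P_a$ in each $D_a$. Write $P_a(\lambda)$ for the node of $P_a$ in layer $\lambda$. For every demand $(a,x,b,y)$ of a block beginning at $\lambda$, the nodes $P_a(\lambda+x)$ and $P_b(\lambda+y)$ must not conflict.

An *obstacle* is a pair $(z,\lambda)$ of a node and a layer. It *hits* the nodes of layer $\lambda$ that conflict with $z$, and the paths containing them. The instance is *$\tau$-thin* if there are no $\tau$ distinct obstacles and $\tau$ disjoint directed paths in one $D_a$ such that each of the obstacles hits each of the paths. Single nodes count as paths.

Let $q$ be the total length of the blocks, and put $h=k^2q^2$. Once the blocks and the other paths are fixed, the demands ask $P_a$ to avoid at most $h$ obstacles. In the next three lemmas the instance is $\tau$-thin and the parameter is $k+q+\tau$.

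**Lemma 4.2.** *There is a bounded $w$ such that, given $R\subseteq V(D_a)$, we can compute in FPT time a set $R'\subseteq R$ of size at most $w$ with the following property. For every set $Z$ of at most $h$ obstacles, if a path from $R$ to the sink avoids $Z$, then so does a path from $R'$ to the sink.*

*Proof.* We use a search tree with states $(F,U)$, where $F$ is a set of at most $h$ obstacles and $U$ is a set of nodes. Initially $F$ is empty and $U$ contains only the sink. If $R\cap U\neq\emptyset$, put one node of this intersection into $R'$ and stop.

Otherwise, let $D'$ be $D_a$ without the nodes hit by $F$. Let $\nu$ be the maximum number of $R$–$U$ paths in $D'$ that are disjoint outside $U$.

*Case $\nu\ge h\tau$.* Take $h\tau$ such paths, remove their last nodes, and put their first nodes into $R'$. If $|F|<h$, branch by adding to $F$ an obstacle that hits at least $\tau$ of these paths. By thinness, there are at most $(\tau-1)\binom{h\tau}{\tau}$ such obstacles.

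*Case $\nu<h\tau$.* Compute the minimum $R$–$U$ separator $X\subseteq V(D')\setminus U$ closest to $R$. This means that the set reachable from $R$ in $D'-X$ is contained in the corresponding set for every other minimum separator. Branch by adding a node $x\in X$ to $U$.

In the second case, either $x\in R$ or $\nu$ increases. Indeed, suppose $x\notin R$. Then $x$ has an in-neighbor reachable from $R$ in $D'-X$. This in-neighbor remains reachable after deleting any minimum $R$–$U$ separator, so no such separator avoiding $x$ separates $R$ from $x$. Hence the tree has depth at most $(h+1)(h\tau+1)$ and bounded size.

Now fix $Z$. Let $Y$ be the set of nodes from which a path to the sink avoids $Z$, and assume $R\cap Y\ne\emptyset$. Take a deepest state with $F\subseteq Z$ and $U\subseteq Y$. If $R\cap U\ne\emptyset$, we are done.

The second case cannot apply. A path from $R$ to the sink avoiding $Z$ lies in $Y$ and meets $X$, which would give a deeper state. In the first case, no obstacle of $Z$ hits $\tau$ of the chosen paths, for the same reason. So one of these paths avoids $Z$. It leads into $U\subseteq Y$, and its first node lies in $R'\cap Y$. ∎

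For a node $u$ and a later layer $\lambda$, let $\operatorname{Rep}(u,\lambda)$ be the output of Lemma 4.2 for the set of nodes of layer $\lambda$ reachable from $u$.

Let $\lambda_1<\dots<\lambda_q$ be the layers covered by blocks in a solution, and put $\lambda_0=0$. The solution is *normal* if
$$P_a(\lambda_p)\in\operatorname{Rep}(P_a(\lambda_{p-1}),\lambda_p)\qquad\text{for all }a\in[k],\ p\in[q].$$
Every solution can be made normal without moving its blocks. For $p=1,\dots,q$, and for each $a$ in turn, use Lemma 4.2 to reroute $P_a$ after layer $\lambda_{p-1}$, keeping the other paths fixed.

A *prefix* of length $p$ specifies $\lambda_1,\dots,\lambda_p$ and the nodes of all $k$ paths in these layers. It must be normal and meet all requirements that involve only these layers. A solution is *latest* if $(\lambda_1,\dots,\lambda_q)$ is lexicographically maximum among all solutions. The following exchange argument is the heart of the algorithm.

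**Lemma 4.3.** *There is a bounded $N$ such that, given $N$ distinct prefixes with the same length and the same last layer, we can find in FPT time one with which no latest solution begins.*

*Proof.* We choose $N$ so large that at least $\max(2\tau+1,kw+2)$ prefixes survive the selections below. We renumber the prefixes after each selection, and superscripts refer to this numbering.

*Step 1: finding zones.* A prefix has at most $w^k$ extensions by a given next layer. Hence many of the given prefixes agree on their first $p-1$ positions, for some $p$, and have distinct values $\lambda^1_p<\lambda^2_p<\cdots$. Position $p$ must begin a block. It is not the last position, since the last layer is common.

Color each pair $i<j$ by the largest $p'$ with $\lambda^i_{p'}<\lambda^j_p$. Again, $p'$ is not the last position. Pass to a monochromatic subfamily and discard its last two members. Let $C$ be the value of $\lambda_p$ in the earlier of these two.

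The *zones* $[\lambda^i_p,\lambda^i_{p'}]$ are now disjoint and increase with $i$. Moreover,
$$\lambda^i_{p'}<C<\lambda^i_{p'+1}\qquad\text{for all }i.$$
In particular, position $p'$ ends a block. For each $i$ and $a$, fix a path $P^i_a$ through the nodes that prefix $i$ specifies in $D_a$ at positions $p-1,\dots,p'+1$. Position $0$ refers to the source.

*Step 2: classifying tokens.* By Ramsey's theorem, we may assume that each token $a$ is of one of two kinds. It is *merging* if, for all $i<j$, the paths $P^i_a$ and $P^j_a$ share a node in a layer of $(\lambda^j_{p'},C]$. It is *splitting* if this holds for no $i<j$. For a splitting token and any $j$, the paths $P^i_a$ with $i<j$ are pairwise disjoint in the layers $[\lambda^j_p,C]$.

*Step 3: mixing paths.* Consider a demand between tokens $a$ and $b$ in a block at positions $p,\dots,p'$, and place this block as in prefix $j$. After another application of Ramsey's theorem, whether $P^i_a$ and $P^{i'}_b$ satisfy the demand depends only on the relative order of $i,i',j$. We claim that they satisfy it in both of the following situations.

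(i) Both tokens are splitting, and $i,i'$ are distinct and smaller than $j$.

(ii) Token $a$ is splitting, and $i<i'=j$.

Suppose (i) fails, say for $i<i'$. Take $j=2\tau+1$. The relevant nodes of $P^{i'}_b$, for $\tau<i'\le2\tau$, give $\tau$ distinct obstacles. Each hits the $\tau$ distinct relevant nodes of the paths $P^i_a$ with $i\le\tau$. This contradicts thinness.

Suppose (ii) fails. The paths $P^j_b$ with $\tau<j\le2\tau$ give obstacles in $\tau$ different zones. Each hits all paths $P^i_a$ with $i\le\tau$ in the layers $[\lambda^{\tau+1}_p,C]$, where these paths are disjoint. This also contradicts thinness.

*Step 4: choosing the prefix.* Let $j$ be the last index, and start with $J=\{1,\dots,j-1\}$. For each splitting token $a$ in turn, apply Lemma 4.2 to the distinct nodes $P^i_a(C)$ with $i\in J$. Let $J_a$ be the set of indices of the output nodes, and remove $J_a$ from $J$. Some index $l$ remains at the end. We return prefix $l$.

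Consider a solution that begins with prefix $l$. We may assume that it uses the paths $P^l_a$. Move the blocks at positions $p,\dots,p'$ to their places in prefix $j$, and keep all other blocks where they are.

Treat the splitting tokens one at a time. By the choice of $J_a$, we can replace the path of $a$ from layer $C$ onward by one starting at $P^{i_a}_a(C)$, for some $i_a\in J_a$, while keeping all demands after $C$ satisfied. Between layers $\lambda_{p-1}$ and $C$, let $a$ use $P^{i_a}_a$.

A merging token $a$ follows $P^j_a$ until it meets $P^l_a$ after zone $j$. From there it keeps its old path.

In the moved blocks, demands between merging tokens hold because they hold in prefix $j$. The other demands hold by (i) and (ii), since the indices $i_a$ are distinct and smaller than $j$. Earlier blocks are unaffected. We have obtained a lexicographically later solution, as required.

All selections concern boundedly many prefixes and paths, so they can be made by exhaustive search. ∎

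**Lemma 4.4.** *Deciding whether a $\tau$-thin layered instance has a solution is FPT for parameter $k+q+\tau$.*

*Proof.* Start with the empty prefix. For $p=1,\dots,q$ and every layer $\lambda$, form all extensions to layer $\lambda$ of the stored prefixes of length $p-1$. Discard extensions using Lemma 4.3 until fewer than $N$ remain, and store these. At most $LN$ prefixes of each length are stored.

Every prefix of length $q$ extends to a solution. Conversely, if a solution exists, there is a normal latest solution, and none of its prefixes is ever discarded. ∎

**From TSO to layered instances.** Guess the final vertex $t_a\in T$ and the total loss $e_a$ of each token, with $\sum_a e_a\le e$. Put $\gamma=e+1$ and $L=n+e+2\gamma+2$.

The digraph $D_a$ has a node $(a,v,\delta)$ in layer $\pi(v)+\delta+\gamma+1$ for every $v\in V(G)$ and $0\le\delta\le e_a$. There is an arc from $(a,u,\delta)$ to $(a,v,\delta')$ if $uv\in E(G)$ and $\delta'-\delta$ is the loss of the slide from $u$ to $v$. Add paths of dummy nodes from a source to $(a,s_a,0)$ and from $(a,t_a,e_a)$ to a sink. Delete all nodes that lie on no source–sink path, and reject the guess if nothing remains.

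Non-dummy nodes of different digraphs conflict if their vertices touch. The layers of conflicting nodes differ by at most $\gamma$.

**Lemma 4.5.** *If $G$ has no subdivision of $K_r$, these digraphs are $\tau$-thin for some $\tau$ bounded in terms of $k+e+r$.*

*Proof.* Suppose that $\tau$ obstacles each hit $\tau$ disjoint paths, where $\tau$ is large. A vertex of $G$ underlies at most $k(e+1)(2\gamma+1)$ obstacles that hit anything. So many of our obstacles come from distinct vertices.

Color each pair of such an obstacle and a path by the value $\delta$ of the node that is hit. The bipartite Ramsey theorem gives $r$ obstacles and $r^2$ paths with a single value $\delta$. Since $\delta$ never decreases along arcs, the nodes with this value form a subpath of each path.

These subpaths project to $r^2$ disjoint paths of $G$, each touching all $r$ vertices that underlie the obstacles. At least $r^2-r\ge\binom r2$ of them contain none of these vertices. Using one path for each pair of vertices gives a subdivision of $K_r$. ∎

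**Theorem 4.6.** *On graphs with no subdivision of $K_r$, TSO is FPT for parameter $k+e+r$.*

*Proof.* By Lemma 4.1, we may look for a sequence with at most $m$ runs. The *stops* of a token are the layers in which it starts or ends a run, together with its initial layer. Take as blocks the maximal intervals of layers within distance $\gamma$ of a stop. Their total length is at most $(k+m)(2\gamma+1)$.

Guess the lengths of the blocks, the token moving in each run, and the block and offset of every stop. We require that each stop be at least $\gamma$ layers from both ends of its block, and that the stops of each token increase. The first and last stop of token $a$ must lie in the layers of $(a,s_a,0)$ and $(a,t_a,e_a)$. We enforce this through the permitted first layers of the blocks.

During a run of $a$, every other token $b$ waits at a known stop. For every layer of that stop's block covered by the run, demand that the node of $a$ in this layer not conflict with the node of $b$ at its stop.

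For a correct guess, the layered instance has a solution. Conversely, given a solution, perform the runs in the guessed order along the chosen paths. Conflicts span at most $\gamma$ layers, so the demands ensure that the moving token never touches a waiting one. The resulting sequence leads from $S$ to $T$ with total loss at most $e$.

There are boundedly many guesses, so Lemmas 4.4 and 4.5 complete the proof. ∎

The next proof uses a standard exchange of roles from unlabeled motion planning; see, for example, [24].

**Corollary 4.7.** *On graphs with no subdivision of $K_r$, TSO restricted to well-separated instances is FPT for parameter $k+r$.*

*Proof.* Let $Y=S\cup T$, so that every vertex touches at most one vertex of $Y$. Let $I\subseteq Y$ be a configuration, $u\in I$, and $v\in Y\setminus I$, with $u,v$ in the same component.

On a shortest $u$–$v$ path, let $y$ be the last vertex that touches a token, say the token on $u'$. Slide this token through $y$ and along the path to $v$. If $u'\ne u$, it remains to move a token from $u$ to the vacated vertex $u'$. We have
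$$\operatorname{dist}(u,u')\le\operatorname{dist}(u,y)+1<\operatorname{dist}(u,v),$$
since $y$ does not touch $v$. Repeating this step reaches $I-u+v$ in at most $2k$ rounds, each costing at most two slides beyond $\operatorname{dist}(u,v)$.

By the triangle inequality, some optimal bijection from $S$ to $T$ fixes $S\cap T$. Hence, if $\mu$ is finite, $\mu+4k^2$ slides suffice. Apply Theorem 4.6 with $\min(\ell,\mu+4k^2)$ in place of $\ell$. ∎

## 5 FPT algorithm for parameter $k+r+\phi$

We show that in fan-free graphs a shortest sequence has bounded excess, once we delete the vertices that can never be occupied. The idea is to store the tokens on long induced paths. A *private path* of a configuration is an induced path that carries one token and touches no other token. The first lemma does not need fan-freeness.

**Lemma 5.1.** *For all $k,d,\rho$ there is a computable $f$ with the following property. Let $S$ be a configuration of $k$ tokens in a $K_{d,d}$-free graph $G$, and suppose that some configuration is at distance $f$ from $S$. Then some configuration at distance at most $2f$ from $S$ has a private path on $\rho$ vertices.*

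*Proof.* We use induction on $k$. For $k=1$, take $f=\rho$, since shortest paths are induced. Let $k\ge2$, let $f'$ be the largest constant obtained for fewer tokens, and let $f\ge 2f'$ be sufficiently large.

Take a shortest sequence $\sigma$ of length $f$ from $S$, and cut it into *windows* of $m=2f'$ slides. The *graph of a window* is induced by all vertices occupied during that window.

Suppose that the graph of some window is disconnected. Split it into two nonempty unions of components. Each contains a token, and at least $f'$ of the slides take place in one of them. These slides form a shortest sequence in that part, since otherwise $\sigma$ could be shortened. Induction applied to that part gives a private path within $f+2f'$ slides of $S$.

We may therefore assume that all window graphs are connected. In particular, every token moves in every window, since a stationary token would be an isolated vertex.

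**Claim.** *Every vertex is occupied in boundedly many windows, with a bound independent of $f$.*

Suppose that $x$ is occupied in many windows. Encode a window by the positions of all labeled tokens at all times, a tuple of length $k(m+1)$. By the pigeonhole principle and Lemma 2.2, we find two windows with vertex sets $W,W'$ that have the following properties.

- Their first configurations $I,I'$ are more than $(2k(m+1))^k$ steps apart in $\sigma$.
- There is an isomorphism $v\mapsto v'$ from $G[W]$ to $G[W']$ that maps $I$ to $I'$ and fixes $X=W\cap W'$ pointwise. Moreover, $x\in X$.
- No edge joins $W\setminus X$ to $W'\setminus X$.

We show that $I$ can be transformed into $I'$ inside $G[W\cup W']$. This graph has at most $(2k(m+1))^k$ configurations, so this contradicts the minimality of $\sigma$.

Let $\mathcal I$ be the set of labeled configurations reachable from $I$ in $G[W]$. For $J\in\mathcal I$ and $A\subseteq[k]$, obtain $J^A$ by moving the tokens of $A$ to their copies in $W'$. Folding $W'$ onto $W$ is a graph homomorphism. Hence $J^A$ is a configuration, and slides within $\mathcal I$ lift to slides between the configurations $J^A$.

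Consequently, the reachability class of $J^A$ in $G[W\cup W']$, with labels ignored, depends only on $A$. Denote it by $\langle A\rangle$. Call a token $a$ *mobile* if $\langle A\rangle=\langle A\triangle\{a\}\rangle$ for all $A$. A token that occupies a vertex of $X$ in some member of $\mathcal I$ is mobile, so mobile tokens exist. It suffices to show that all tokens are mobile.

Suppose otherwise. The graph $G[W]$ is connected and each of its vertices is occupied in some member of $\mathcal I$. So there is a sequence of slides $J_0,\dots,J_g$ in $\mathcal I$ such that the position $v$ of a mobile token $a$ in $J_0$ touches the position $c$ of an immobile token $b$ in $J_g$. Choose a shortest such sequence. Then $g\ge2$, the first slide moves $a$ from $v$ to some $u$, and the last moves $b$ from some $y$ to $c$.

By minimality and reversibility, whenever $|i-j|<g$ we get a valid configuration by placing the mobile tokens as in $J_i$ and the immobile tokens as in $J_j$. Let $K$ be this configuration for $(i,j)=(1,g-1)$. It belongs to $\mathcal I$, because it is reached from $J_1$ by performing only slides of immobile tokens.

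In $K$, token $a$ can slide from $u$ to $v$, and token $b$ can slide from $y$ to $c$. Thus $y,c,v,u$ is an induced path, and no other token of $K$ touches it. Also $y,c\notin X$, since $b$ is immobile.

Let $A$ contain $a$ but not $b$. In $K^A$, slide the token on $u'$ along $u',v',c',y'$. It never touches $y$, because $y\notin X$, the vertices $c',y'$ lie outside $W$, and $y$ touches neither $u$ nor $v$. By symmetry, the token on $y$ can then slide along $y,c,v,u$. The result is $K^{A\triangle\{a,b\}}$, up to labels.

Hence $\langle A\rangle=\langle A\triangle\{a,b\}\rangle$ whenever $A$ contains exactly one of $a,b$. Since $a$ is mobile, so is $b$. This contradiction proves the claim.

By the claim, the edges traversed by token 1 form a connected graph of bounded degree, whose order grows with $f$. For large $f$, Theorem 2.1 therefore gives an induced path $P$ on $(kd+1)\rho$ vertices, all of which are occupied at some time in $\sigma$.

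Boundedly many vertices have $d$ or more neighbors on $P$. By the claim, if $f$ is large enough, some configuration $J$ of $\sigma$ contains none of them. Each token of $J$ touches at most $d$ vertices of $P$. Hence some subpath $R$ on $\rho$ vertices touches no token of $J$.

Follow $\sigma$ from $J$, forward or backward, until a token first touches $R$. This token can slide onto $R$, making $R$ a private path. We have used at most $f+1$ slides from $S$. ∎

**Garages.** From now on $G$ is $K_{d,d}$-free and $\phi$-fan-free, and the parameter is $k+d+\phi$. A *garage* is an induced path with at least $\rho_0=(k+3)(\phi+1)$ vertices. A *system* is a family of pairwise non-touching garages. Tokens on its garages are *parked*, and all other tokens are *loose*.

**Observation 5.2.** *Let $R$ be a garage that carries at most $k$ tokens and touches no other token.*

1. *Its tokens can be rearranged inside $R$ into any independent set of the same size, using at most $2k|R|$ slides.*
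2. *For all $c\notin R$ and $u\in R$, some independent set of size $k$ in $R$ touches neither $c$ nor $u$.*

*Proof.* For the first statement, push both configurations toward the same end of $R$. For the second, take $k+3$ disjoint subpaths on $\phi+1$ vertices. Among the first $\phi$ vertices of each, choose a non-neighbor of $c$. The chosen vertices are independent, and at most three touch $u$. ∎

Thus we can *prepare* a garage for an outside vertex $c$, so that none of its tokens touches $c$. If $c$ has a neighbor $u$ in the garage, we have two further options. We can prepare it for *entry*, with no token touching $c$ or $u$. If it is nonempty, we can prepare it for *exit*, with one token on $u$ and no other token touching $c$ or $u$.

**Lemma 5.3.** *Suppose that all tokens are parked in a system of bounded total size. A token can be transferred from a nonempty garage $R$ to a garage $R'$ in the same component, leaving all other token counts unchanged, with at most $\operatorname{dist}(R,R')$ plus a bounded number of slides.*

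*Proof.* Choose an $R$–$R'$ path with the fewest edges that have both ends outside the garages. It has at most $\operatorname{dist}(R,R')$ such edges. Call its maximal subpaths outside the garages *links*. There are boundedly many links. No garage is adjacent to two vertices of one link, since rerouting through that garage would save an edge.

Treat the links in order, skipping those that return to the same garage. Prepare each garage adjacent to the link for its unique neighbor on it. In particular, prepare the preceding garage for exit and the following one for entry. Then slide a token along the link. ∎

Let $H$ be the subgraph of $G$ induced by the vertices occupied in some configuration reachable from $S$.

**Lemma 5.4.** *There is a bounded $g$ such that the following hold.*

1. *Every vertex of $H$ adjacent to $S$ can be occupied after at most $g$ slides from $S$.*
2. *If $T$ is reachable from $S$, their distance is at most $\mu_H(S,T)+g$.*

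*Proof.* All sequences from $S$ stay in $H$, whose at most $k$ components can be treated separately. So assume that $H$ is connected. Let $\rho=\beta\rho_0$, where $\beta$ is a bounded number chosen below. Let $f$ be the largest constant of Lemma 5.1 for this $\rho$ and at most $k$ tokens. If all reachable configurations are within distance $f$ of $S$, both statements hold.

*Parking all tokens.* Otherwise, Lemma 5.1 gives a first garage carrying one token. We park the remaining tokens one at a time, maintaining that no loose token touches a garage. Let $R$ be the union of the current garages.

We first show that the loose tokens, if they were alone in $H$, could occupy every vertex. Let $U$ be the set of vertices they could occupy, and suppose that some $v\notin U$ has a neighbor in $U$. Some sequence of slides of all the tokens brings a token to $v$. Ignoring the currently parked tokens in this sequence, we see that the loose tokens can reach a configuration that does not touch $v$. They can also reach one that does touch $v$. On the way from the former to the latter, the first token to touch $v$ can slide onto $v$. This is a contradiction, so $U=V(H)$.

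It follows that the loose tokens can reach, inside $H-N[R]$, a configuration from which one of them could slide to a vertex $c\in N(R)$. If this takes at most $f$ slides, perform them. Prepare all garages for $c$, one of those adjacent to $c$ for entry, and park the token. Otherwise, Lemma 5.1 applied to $H-N[R]$ gives a new garage within $2f$ slides.

After boundedly many slides, all tokens are therefore parked in at most $k$ nonempty garages on $\rho$ vertices each.

*Statement 1.* A vertex $v$ adjacent to $S$ is at bounded distance from the garages. If it lies on a garage, rearrange that garage. Otherwise, take a shortest path from the garages to $v$. Only its first outside vertex is adjacent to a garage. Prepare the garages for that vertex, the initial one for exit, and send a token along the path.

*Statement 2.* We may assume that $T$ is at distance more than $f$ from $S$. Then we can also park all tokens starting from $T$, in a second system.

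Cut every garage into $\beta$ subpaths on $\rho_0$ vertices. Consider one garage from each system. By the Kővári–Sós–Turán theorem, $O(\beta^{2-1/d})$ pairs of their subpaths touch, where the constant depends only on $\rho_0$ and $d$. So for a suitable bounded $\beta$, a random choice of one subpath per garage gives pairwise non-touching subpaths with positive probability.

Shift the tokens into the chosen subpaths. We obtain configurations $S^*$ and $T^*$, at bounded distance from $S$ and $T$, that are parked in one common system. By the triangle inequality, $\mu_H(S^*,T^*)$ exceeds $\mu_H(S,T)$ by a bounded amount. Transfer the tokens according to an optimal bijection using Lemma 5.3, and finally rearrange each garage. ∎

**Theorem 5.5.** *On $\phi$-fan-free graphs with no subdivision of $K_r$, TSO is FPT for parameter $k+r+\phi$.*

*Proof.* The graph is $K_{d,d}$-free for $d=r^2$. Use Theorem 3.2 to compute the set $B$ of vertices in $N(S)$ that cannot be occupied within $g$ slides. By Lemma 5.4, $B=N(S)\setminus V(H)$.

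Every vertex $v\notin V(H)$ with a neighbor in $H$ belongs to $N(S)$. Otherwise, the first token to touch $v$ could slide onto it. Hence $H$ is the union of the components of $G-B$ that meet $S$, and we can compute it.

Reject if $T\not\subseteq V(H)$ or $\mu_H(S,T)>\ell$. Otherwise, apply Theorem 4.6 to $H$ with the length bound $\min(\ell,\mu_H(S,T)+g)$. The excess is at most $g$, and Lemma 5.4 shows that the answer is unchanged. ∎

## 6 Hardness of TSO parameterized by $k$ on graphs of bounded expansion

We reduce from Partitioned Subgraph Isomorphism. The input consists of a pattern graph $F$ with $m$ edges and no isolated vertices, and a host graph on $[N]$ with one vertex class for each vertex of $F$. The task is to choose a vertex from each class so that every edge of $F$ is mapped to an edge. The problem is W[1]-hard for parameter $m$. Unless the Exponential Time Hypothesis (ETH) fails, it has no algorithm running in time $f(F)N^{o(m/\log m)}$ [22].

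Introduce a variable for each vertex of $F$, ranging over its class. Also introduce a variable for each edge of $F$, ranging over the host edges between the two classes. We may assume that $N\ge3$ and that all domains are nonempty.

An *inequality* $(x,y,g,h)$ consists of distinct variables $x,y$ and maps $g,h$ from their domains to $[N]$. Values $i$ of $x$ and $j$ of $y$ satisfy it if $g(i)\le h(j)$. Two inequalities express that an endpoint of a chosen edge equals the corresponding chosen vertex. We obtain an equivalent system with at most $3m$ variables and $4m$ inequalities.

**Construction of $G$.** Every vertex of $G$ has a *level*. For the $c$-th inequality put
$$\alpha_c=3+(c-1)(N+9),\qquad \omega_c=\alpha_c+N+6,$$
and let $L=\omega_{4m}+3$.

For each variable $x$, create a vertex $s_x$ on level $0$ and a vertex $t_x$ on level $L$. For each value of $x$, join them by a path with one new vertex on each intermediate level. We call these paths the *lanes* of $x$.

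For the $c$-th inequality $(x,y,g,h)$, create two more paths. The *guard* has one vertex on each level of $[\alpha_c,\omega_c]$. The *messenger* has one vertex on each level of $[\alpha_c+3,\omega_c-3]$. Each lane of $x$ or $y$ has one *gate* level for each of these paths:

| | Gate for the guard | Gate for the messenger |
|---|---|---|
| Lane $i$ of $x$ | $\alpha_c$ | $\alpha_c+3+g(i)$ |
| Lane $j$ of $y$ | $\omega_c$ | $\alpha_c+3+h(j)$ |

Join each vertex of the guard and of the messenger to the vertex on the same level of every lane of $x$ and $y$, except at the corresponding gate. We call these edges *rungs*.

Let $S$ consist of the vertices $s_x$ and the lowest vertices of all guards and messengers. Let $T$ consist of the vertices $t_x$ and their highest vertices. Thus $k\le11m$. Let $\ell$ be the sum of the levels in $T$ minus the sum of the levels in $S$. The construction takes polynomial time.

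An edge changes the level by at most one, and each token has a rising path to its own target. Hence $\ell=\mu_G(S,T)$. Two vertices of $S\cup T$ either lie at least three levels apart, or lie on level $0$ or $L$ and have disjoint closed neighborhoods. So the instance is well separated.

**Lemma 6.1.** *The constructed graphs are bipartite and 3-degenerate, and they form a class of bounded expansion.*

*Proof.* Color the vertices by the parity of their level, and reverse the colors on guards and messengers. This is a proper coloring.

Delete the inner lane vertices in order of increasing level. Each has at most three remaining neighbors when deleted, and what is left is a union of paths. So $G$ is 3-degenerate.

Every level contains at most two vertices of guards or messengers, and deleting all such vertices leaves treewidth at most two. Hence any $w$ consecutive levels induce a graph of treewidth at most $2w+2$.

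Let $M$ be a $\varrho$-shallow minor, and give each branch set the level of its center. Adjacent branch sets differ in level by at most $2\varrho+1$. Consider the intervals of $4\varrho+2$ levels that start at multiples of $2\varrho+1$. Every edge of $M$ lies within one interval, and every vertex lies in at most two.

The part of $M$ within one interval is a minor of a graph on $6\varrho+2$ consecutive levels. It therefore has treewidth at most $12\varrho+6$, and at most that many edges per vertex. Thus $|E(M)|\le(24\varrho+12)|V(M)|$. ∎

**Lemma 6.2.** *If the inequalities have a solution, then $\ell$ slides transform $S$ into $T$.*

*Proof.* Each variable token uses the lane of its value, and all tokens only move upward. Two tokens can touch only across a rung.

Process the inequalities in order. Before processing the $c$-th inequality $(x,y,g,h)$, bring all variable tokens to level $\alpha_c-1$. Then proceed as follows.

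1. Advance the messenger token to the gate of the chosen lane of $x$.
2. Advance the token of $x$ to level $\omega_c+1$. It passes the guard token and the messenger token at its gates.
3. Advance the guard token to level $\omega_c$, and the messenger token to the gate of the chosen lane of $y$. The inequality ensures that the latter need not move down.
4. Advance the token of $y$ to level $\omega_c+1$. It also passes both tokens at its gates.
5. Advance the messenger token to its target.

The other variable tokens meet no rungs in this range. Finally, advance all variable tokens to level $L$. Every slide raises a level by one, so there are exactly $\ell$ slides. ∎

**Lemma 6.3.** *If at most $\ell$ slides transform $S$ into $T$, then the inequalities have a solution.*

*Proof.* Every slide must raise a level, so no rung is traversed. Hence each guard or messenger token climbs its own path, and each variable token climbs one of its lanes. These lanes assign values to the variables.

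Consider the $c$-th inequality $(x,y,g,h)$, with assigned values $i$ and $j$. Each of the two variable tokens starts below the guard and messenger tokens and ends above them. Only one token moves at a time, so it must at some moment be level with each of them. By independence, this can happen only at the corresponding gate.

Suppose that $h(j)<g(i)$. Consider a moment when the token of $y$ and the messenger token are both on level $\lambda=\alpha_c+3+h(j)$. The messenger token has not yet reached the gate of $x$, so the token of $x$ is below $\lambda$. The token of $y$ has not yet reached level $\omega_c$, so the guard token is above $\lambda$.

Thus the guard token is above the token of $x$ and has already left level $\alpha_c$. This is the only level on which the token of $x$ could pass it, a contradiction. ∎

Lemmas 6.1–6.3, together with $k=O(m)$, give the lower bound.

**Theorem 6.4.** *There is a class of bipartite 3-degenerate graphs of bounded expansion on which TSO is W[1]-hard for parameter $k$, even for well-separated instances with $\ell=\mu_G(S,T)$. Unless ETH fails, these instances cannot be solved in time $f(k)n^{o(k/\log k)}$ for any computable $f$.*

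## 7 FPT algorithm for TJO parameterized by $k$

For jumping, Theorem 3.2 already suffices, because shortest sequences have bounded length. Such a bound is in the spirit of the kernel of Bousquet et al. [8], and we give a direct proof.

**Theorem 7.1.** *On $K_{d,d}$-free graphs, TJO is FPT for parameter $k+d$.*

*Proof.* Let $M$ be given by Lemma 2.2 for $p=k$ and $N=k+2$. Suppose that a shortest jumping sequence has at least $M$ configurations. Apply the lemma to them, and let $I,I'$ be the first and last configurations of the resulting subsequence.

The constant entries belong to both $I$ and $I'$, and the remaining entries of $I$ do not touch those of $I'$. Hence $I\cup I'$ is independent, and at most $k$ jumps transform $I$ into $I'$. But they are at least $k+1$ steps apart in a shortest sequence, a contradiction.

We may therefore replace $\ell$ by $\min(\ell,M)$ and apply Theorem 3.2. ∎

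## References

1. A. Agrawal, S. Hait, and A. E. Mouawad. On finding short reconfiguration sequences between independent sets. ISAAC 2022. arXiv:2209.05145.
2. A. Atminas, V. V. Lozin, and I. Razgon. Linear time algorithm for computing a small biclique in graphs without long induced paths. SWAT 2012.
3. V. Bartier, N. Bousquet, J. Hanna, A. E. Mouawad, and S. Siebertz. Token sliding on graphs of girth five. arXiv:2205.01009.
4. V. Bartier, N. Bousquet, and A. E. Mouawad. Galactic token sliding. *J. Comput. Syst. Sci.*, 2023. arXiv:2204.05549.
5. S. Baswana, K. Choudhary, and L. Roditty. Fault tolerant subgraph for single source reachability: generic and optimal. STOC 2016.
6. H. L. Bodlaender, C. Groenland, and C. M. F. Swennenhuis. Parameterized complexities of dominating and independent set reconfiguration. IPEC 2021.
7. N. Bousquet, Q. Deschamps, A. Mary, A. E. Mouawad, and T. Pierron. The tape reconfiguration problem and its consequences for dominating set reconfiguration. ESA 2025.
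8. N. Bousquet, A. Mary, and A. Parreau. Token jumping in minor-closed classes. FCT 2017.
9. N. Bousquet, A. E. Mouawad, N. Nishimura, and S. Siebertz. A survey on the parameterized complexity of the independent set and (connected) dominating set reconfiguration problems. arXiv:2204.10526.
10. G. Călinescu, A. Dumitrescu, and J. Pach. Reconfigurations in graphs and grids. *SIAM J. Discrete Math.*, 2008.
11. M. Cygan et al. *Parameterized Algorithms*. Springer, 2015.
12. E. Eiben, R. Ganian, and I. Kanj. The parameterized complexity of coordinated motion planning. SoCG 2023.
13. G. Fabiański, M. Pilipczuk, S. Siebertz, and S. Toruńczyk. Progressive algorithms for domination and independence. STACS 2019.
14. F. Galvin, I. Rival, and B. Sands. A Ramsey-type theorem for traceable graphs. *J. Combin. Theory Ser. B*, 1982.
15. R. A. Hearn and E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theor. Comput. Sci.*, 2005.
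16. D. A. Hoang, A. Khorramian, and R. Uehara. Shortest reconfiguration sequence for sliding tokens on spiders. CIAC 2019.
17. T. Ito, M. Kamiński, and H. Ono. Fixed-parameter tractability of token jumping on planar graphs. ISAAC 2014.
18. M. Kamiński, P. Medvedev, and M. Milanič. Complexity of independent set reconfigurability problems. *Theor. Comput. Sci.*, 2012.
19. T. Kővári, V. T. Sós, and P. Turán. On a problem of K. Zarankiewicz. *Colloq. Math.*, 1954.
20. M. Kuhn, D. Lokshtanov, and Z. Miller. Lower bound for independence covering in $C_4$-free graphs. 2024.
21. C. Liu and B. Meng. Independent Set Discovery on biclique-free graphs is fixed-parameter tractable. arXiv:2609.27837.
22. D. Marx. Can you beat treewidth? *Theory of Computing*, 2010.
23. D. Marx and A. Sidiropoulos. The limited blessing of low dimensionality. SoCG 2014.
24. K. Solovey, J. Yu, O. Zamir, and D. Halperin. Motion planning for unlabeled discs with optimality guarantees. RSS 2015.
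25. M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. *J. Comput. Syst. Sci.*, 2018.
26. T. Yamada and R. Uehara. Shortest reconfiguration of sliding tokens on a caterpillar. arXiv:1511.00243.
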